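# Interlayer Coherence in Double-Layer Quantum Hall Systems at Arbitrary Separation: Exact Bounds on the Kosterlitz-Thouless Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Coulomb-coupled layers at total Landau level filling $\nu=1$ are now widely thought to remain coherent at every separation $d$. At large $d$ the transition temperature is expected to follow the composite-fermion pairing gap, which falls as $d^{-2}$. We show that it cannot. Starting from the microscopic Hamiltonian, and assuming nothing about the phase, we prove that the stiffness, and with it the Kosterlitz-Thouless temperature, falls at least as fast as $d^{-3}$. The bound improves to $d^{-11/2}$ if the inverse compressibility is bounded below. The standard composite-fermion response function gives $d^{-6}$. We also prove that at every separation the finite-size ground state is nondegenerate, the total density has no Bragg peaks, and spiral order cannot exceed uniform coherence.

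## I. INTRODUCTION

Two parallel electron gases in a strong magnetic field can develop a common phase even when no electron can tunnel between them. Moon *et al.* [1] described this state, at total filling $\nu=1$, as an easy-plane pseudospin ferromagnet with charged vortices. They estimated how its Kosterlitz-Thouless (KT) temperature depends on the ratio of the layer separation $d$ to the magnetic length $\ell$. From Hartree-Fock theory, perturbative corrections and small-system spectra, they concluded that coherence is lost near $d=1.5\ell$, where a ground-state level crossing had been reported.

Later work changed this picture. Bonesteel, McDonald and Nayak [2] found that the composite fermions of two distant layers always pair. The gap is $\Delta\propto d^{-2}$, possibly reduced by logarithms [2,3]. Numerical and field-theoretic studies indicate that the paired state can be the same phase as the coherent state [4–6]. The resulting picture is a BEC-BCS crossover, on whose large-$d$ side the transition temperature is identified with the pairing scale [5,7]. Density waves [8], pseudospin spirals [9] and other intermediate phases [10] have also been proposed. For a recent discussion see Ref. [11].

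In this paper we constrain these proposals by exact inequalities. Our main result is that for $d\ge4\ell$

$$
k_BT_{KT}\le c\,\frac{e^2}{\epsilon\ell}\Big(\frac{\ell}{d}\Big)^{p}, \tag{1}
$$

where $c$ is independent of $d$. We prove this with $p=3$ for any phase, and with $p=11/2$ under a weak condition on the static compressibility. The only phenomenological input is the Nelson-Kosterlitz relation between $T_{KT}$ and the stiffness [12]. A composite-fermion calculation, which is not rigorous, gives $p=6$. In each case $T_{KT}$ is asymptotically negligible compared with the predicted pairing gap.

Bounding $T_{KT}$ by the diamagnetic part of the stiffness is a known method [13], and the closest earlier work is its application to double layers by Mao and Chowdhury [14]. Their bound contains the unknown interlayer correlation function, which they evaluated in the Hartree-Fock state. Here we bound that function in the exact thermal state, uniformly in the size of the system.

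Section II rewrites the states of the double layer as matrices, so that Lieb's reflection positivity [15] applies. Section III relates the stiffness to the force between the layers. Section IV proves that the electrostatic potential has bounded variance, which gives $p=3$. Section V derives the sum rules that give $p=11/2$. The KT transition is discussed in Section VI and the composite-fermion calculation in Section VII. Section VIII is a summary, and some commutator estimates are collected in an Appendix.

## II. MATRIX ANALOGY

### A. The projected Hamiltonian

We consider spin-polarized electrons in the lowest Landau level of two thin, clean layers without tunneling, and set $\ell=e^2/\epsilon=\hbar=k_B=1$. Each layer is a square torus of side $L\ge4$ and area $A=2\pi N_\phi$, with $L\ge d$. The letter $c$ denotes positive constants that do not depend on $L$, $d$ or $T$.

Write $x=(\mathbf r,\sigma)$ for position and layer, and let $\int dx$ include the layer sum. The projected field obeys $\{\psi_x,\psi_y^\dagger\}=K(x,y)$. The kernel is diagonal in the layer index and satisfies $|K|\le c\,e^{-|\mathbf r-\mathbf r'|^2/4}$, with distances measured on the torus. Its diagonal $\kappa_x=K(x,x)$ is within 10% of $1/2\pi$. The density relative to half filling is $\delta n_x=\psi_x^\dagger\psi_x-\kappa_x/2$. Its Fourier transform is $e^{-q^2/4}\rho_{\sigma\mathbf q}$, where

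$$
\rho_{\sigma\mathbf q}=\sum_{j\in\sigma}\tau_{\mathbf q}(j)-\tfrac12{\rm tr}\,\tau_{\mathbf q},\qquad
[\rho_{\sigma\mathbf q},\rho_{\sigma'\mathbf k}]=2i\delta_{\sigma\sigma'}\sin\frac{\mathbf q\wedge\mathbf k}{2}\,\rho_{\sigma,\mathbf q+\mathbf k}. \tag{2}
$$

The magnetic translations $\tau_{\mathbf q}$ [16] span all one-body operators. They are traceless unless $\mathbf q\in L\mathbb Z^2$, where they are multiples of the identity.

The interactions within and between layers are $V_A=2\pi/q$ and $V_E=V_Ae^{-qd}$. Put $V_\pm=(V_A\pm V_E)/2$, $\rho^\pm=\rho_\uparrow\pm\rho_\downarrow$, and $v=Ve^{-q^2/2}$ for each subscript. At $q=0$ we set $V_+=0$, which represents the neutralizing background, and $V_-=\pi d$, which is the charging energy. Up to a constant the Hamiltonian is

$$
H=\frac12\int dx\,dy\,V(x,y)\,\delta n_x\delta n_y
=\frac1{2A}\sum_{\mathbf q}\big(v_+\rho^+_{\mathbf q}\rho^+_{-\mathbf q}+v_-\rho^-_{\mathbf q}\rho^-_{-\mathbf q}\big)\ge0 . \tag{3}
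$$

Angular brackets denote the Gibbs average over all states with $N_\phi$ electrons. We define

$$
S_\pm=\frac{\langle\rho^\pm_{\mathbf q}\rho^\pm_{-\mathbf q}\rangle}{A},\qquad
S=\frac{S_++S_-}4,\qquad
C=\frac{S_--S_+}4=-\frac{\langle\rho_{\uparrow\mathbf q}\rho_{\downarrow,-\mathbf q}\rangle}{A}. \tag{4}
$$

Two elementary bounds will be needed. At infinite temperature $AS_\pm\le N_\phi$. Since the mean energy increases with $T$, and $v_+\ge v_-$ for $q\ne0$,

$$
\langle H\rangle\le cA,\qquad \frac1A\sum_{\mathbf q\ne0}v_-(q)S(\mathbf q)\le c . \tag{5}
$$

Next, multiply the projected delta function at $\mathbf r$ by $\tau_{\mathbf p}$. The product has trace norm at most $c$, so its many-body form is a bounded operator. Averaging its modulus squared over $\mathbf r$ gives, for every reciprocal lattice vector $\mathbf p$,

$$
\frac1A\sum_{\mathbf k}e^{-|\mathbf k-\mathbf p|^2/2}S(\mathbf k)\le c . \tag{6}
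$$

### B. States as matrices

If the upper layer holds $n$ electrons, the lower layer holds $n$ holes. The wedge product identifies the space of $N_\phi-n$ electrons with the dual of the space of $n$ electrons. A double-layer state is therefore a square matrix $W$ acting on the $n$-electron space of one layer, with norm ${\rm Tr}\,W^\dagger W$. In this notation $\rho_{\uparrow\mathbf q}W=\rho_{\mathbf q}W$ and $\rho_{\downarrow\mathbf q}W=-W\rho_{\mathbf q}$. Hence

$$
HW=hW+Wh-\frac1A\sum_{\mathbf q\neq0}v_E(q)\,\rho_{\mathbf q}W\rho_{\mathbf q}^\dagger , \tag{7}
$$

where the Hermitian matrix $h$ contains the intralayer interaction. The fully coherent Halperin (111) state is invariant under simultaneous changes of orbital basis in both layers, so it is the unit matrix.

Because $v_E>0$ for every $d$, Eq. (7) has the structure Lieb found in the attractive Hubbard model [15]. Expanding in its last term writes $e^{-H/T}$ as a sum, with positive weights, of maps $W\mapsto GWG^\dagger$. Each such map has trace $|{\rm Tr}\,G|^2$. Any operator that is itself a map of this form therefore has a nonnegative thermal average. In particular

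$$
C(\mathbf q)\ge0 . \tag{8}
$$

The same observation limits nonuniform coherence, as in Weingarten's inequalities for mesons [17]. A spiral of wave vector $\mathbf k$ has amplitude $B_{\mathbf k}=\sum(\tau_{\mathbf k})_{\alpha\beta}c^\dagger_{\downarrow\alpha}c_{\uparrow\beta}$. In the eigenbasis of $\tau_{\mathbf k}$ this is $\sum_\alpha e^{i\theta_\alpha}b_\alpha$, where $b_\alpha W=c_\alpha Wc_\alpha^\dagger$ up to a sign independent of $\alpha$. Thus $\langle b_\alpha^\dagger b_\beta\rangle\ge0$, and

$$
\langle B_{\mathbf k}^\dagger B_{\mathbf k}\rangle\le\langle B_0^\dagger B_0\rangle . \tag{9}
$$

A spiral phase without uniform coherence is impossible at any separation.

### C. Absence of level crossings

We now fix $n$ and follow Lieb's argument. Since $H$ commutes with $W\mapsto W^\dagger$, the ground space is spanned by Hermitian matrices. In the eigenbasis of such a matrix, ${\rm Tr}\,W\rho W\rho^\dagger=\sum w_iw_j|\rho_{ij}|^2$. Replacing $W$ by $|W|$ therefore cannot raise the energy. It follows that each of $|W|\pm W$ is a ground state or zero.

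Let $P\ge0$ be a ground state, and suppose $Pu=0$. The $u$–$u$ element of the eigenvalue equation gives $P\rho_{\mathbf q}^\dagger u=0$ for all $\mathbf q$. The kernel of $P$ is then invariant under all one-body operators, which act irreducibly on the $n$-electron space. The kernel must be trivial.

Every Hermitian ground state is thus a definite matrix, and two definite matrices cannot be orthogonal. *For every $d$, $N_\phi$ and $n$, the ground state is nondegenerate and has nonzero overlap with the (111) state.* It has the quantum numbers of that state, and its energy is analytic in $d$.

The proof also holds on a sphere with interlayer potential $(r^2+d^2)^{-1/2}$, where $r$ is the chord distance, since all Legendre coefficients of this potential are positive. There the ground state has zero angular momentum. The crossing recalled in Ref. [1] cannot occur in either model. A transition that appears only as $L\to\infty$ is not excluded.

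## III. STIFFNESS AND THE FORCE BETWEEN THE LAYERS

A uniform gradient $\mathbf Q$ of the interlayer phase is imposed by a constant vector potential in one layer. In a magnetic field this is equivalent to sliding that layer by $\hat{\mathbf z}\times\mathbf Q$. It replaces $v_E(q)$ by $v_E(q)e^{i\mathbf q\wedge\mathbf Q}$. The stiffness, normalized as in Ref. [1], is $\rho_s=\nabla_Q^2F/2A$ at $Q=0$, where $F$ is the free energy.

The twist multiplies the positive terms in the expansion of the partition function by phases, so $F(\mathbf Q)\ge F(0)$. Also, the second derivative of a free energy with respect to a parameter never exceeds the average of the second derivative of $H$. Therefore

$$
0\le\rho_s\le\rho_D\equiv\frac1{2A}\sum_{\mathbf q}q^2v_EC\le\frac1{8A}\sum_{\mathbf q}q^2v_ES_- . \tag{10}
$$

The middle inequality is the diamagnetic bound [13,14]. In Hartree-Fock theory $C=1/8\pi$, and $\rho_D$ becomes the stiffness of Ref. [1],

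$$
\rho_E=\frac1{16\pi}\int_0^\infty dq\,q^2e^{-qd-q^2/2}. \tag{11}
$$

Equation (11) is not itself a bound on $\rho_s$, because the exact $C$ might be larger. What follows directly from Eqs. (5) and (10) is only

$$
\rho_D\le c\,d^{-2}. \tag{12}
$$

The Coulomb interaction satisfies Laplace's equation in the relative displacement of the layers, so $(\nabla_Q^2+\partial_d^2)H=0$. Applying the same second-derivative inequality to $d$, we find

$$
\rho_s\le\rho_D\le-\frac1{2A}\frac{\partial^2F}{\partial d^2}. \tag{13}
$$

The stiffness is at most half the magnitude of the gradient of the van der Waals pressure between the layers.

Equation (13) also holds at fixed $n$, and for balanced layers at $T=0$ it can be integrated. Let $\xi(\nu)$ be the energy per electron of one layer. As $L\to\infty$,

$$
\int_0^\infty z\,\rho_s(d=z)\,dz\le\frac{\xi(1/2)-\xi(1)}{4\pi}. \tag{14}
$$

With $\xi(1)=-\sqrt{\pi/8}$ and the published variational value $\xi(1/2)\approx-0.466$ [18], the right side is about $0.013$. Equation (11) gives $0.025$ for the left side. Fluctuations must remove at least about half of this moment of the Hartree-Fock stiffness.

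## IV. FLUCTUATIONS OF THE ELECTROSTATIC POTENTIAL

Equation (12) allows a stiffness as large as the pairing gap. To improve on it we must exclude strong fluctuations of the layer imbalance on the scale $d$, including rare ones. We do so by bounding the potential

$$
U_x=\int dy\,V(x,y)\,\delta n_y .
$$

Where the potential is highest there must be excess electrons, by the maximum principle. If it were very high, the system would gain energy by moving one of them. This reasoning is familiar for classical Coulomb ground states [19]. Here it must be adapted to potentials that do not commute with each other.

In this section $d\ge4$ and $T\le1$. We write $\|X\|_T^2=\langle X^\dagger X\rangle$, reserve $\|X\|$ for the operator norm, and let ${\rm Av}$ denote the average over $x$. The quantity to be bounded is $u^2={\rm Av}\,\|U_x\|_T^2$. The Appendix shows that

$$
\|[U_x,\psi_y]\|\le c,\qquad \|[U_x,[U_x,\delta n_x]]\|\le c,\qquad \|[U_x,U_y]\|\le c\,\lambda(x,y), \tag{15}
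$$

$$
{\rm Av}\,\|U_{x+\mathbf s}-U_x\|_T^2\le c\,s^2,\qquad {\rm Av}\,\|[H,U_x]\|_T^2\le c . \tag{16}
$$

Here $\lambda=\min(1,|\mathbf r-\mathbf r'|)$ within a layer and $\lambda=1$ between layers.

### A. A maximum principle for operators

Since the total charge vanishes, we can invert the Coulomb kernel and write $\delta n=DU$, with

$$
D_{\sigma\sigma}(q)=\frac q{4\pi}(1+\coth qd),\qquad D_{\uparrow\downarrow}(q)=-\frac q{4\pi\sinh qd}.
$$

Let $g_j=[1+(qd/\pi j)^2]^{-1}$, which is the Fourier transform of a probability density. Then $qd\coth qd=1+2\sum_{j\ge1}(1-g_j)$ and $qd/\sinh qd=\prod_{j\ge1}g_j$. The remaining term $q/4\pi$ corresponds to the difference kernel $1/8\pi^2r^3$. After periodization we obtain

$$
\delta n_x=\int dy\,J(x,y)(U_x-U_y), \tag{17}
$$

as a principal value, with $J$ symmetric and nonnegative. Within a layer $J\ge1/(8\pi^2|\mathbf r-\mathbf r'|^3)$.

The interlayer part of $J$ has total weight $1/4\pi d$. The intralayer part, before periodization, obeys $\int J\,(1-\cos\mathbf q\cdot\mathbf r)\,d^2r\le q/2\pi$. Averaging this over $q\le1$ shows that $\int J\lambda^2dy\le c$.

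For commuting potentials Eq. (17) would give $\int\delta n\,U^3\ge0$, a case of the Stroock-Varopoulos inequality [20]. To find the operator version, put $Y=U_x-U_y$, $M=(U_x+U_y)/2$, $X=MY$ and $\gamma=[Y,M]=[U_x,U_y]$. Direct multiplication gives

$$
Y(U_x^3-U_y^3)=3X^\dagger X+2X^\dagger\gamma+Y\gamma M+\tfrac14Y^4,\qquad YU_x=X+\gamma+\tfrac12Y^2 .
$$

By the Schwarz inequality,

$$
{\rm Re}\langle Y(U_x^3-U_y^3)\rangle\ge\tfrac13\|YU_x\|_T^2-2\|\gamma\|^2-\|\gamma\|\,\|Y\|_T\|M\|_T .
$$

We multiply by $J/2$, integrate over $y$ and average over $x$. Equations (5) and (17) give ${\rm Av}\int J\|Y\|_T^2dy=2\langle H\rangle/A\le c$. Equation (15) gives ${\rm Av}\int J\|\gamma\|^2dy\le c$ and ${\rm Av}\int J\|\gamma\|^2\|M\|_T^2dy\le cu^2$. The result is

$$
{\rm Av\,Re}\langle\delta n_xU_x^3\rangle\ge\tfrac16\mathcal G^2-c(1+u),\qquad
\mathcal G^2\equiv{\rm Av}\int dy\,J\,\|(U_x-U_y)U_x\|_T^2 . \tag{18}
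$$

### B. Stability against moving an electron

Any number-conserving operator $O$ obeys the energy-entropy inequality [21]

$$
\langle O^\dagger[H,O]\rangle=T\sum_{mn}|O_{mn}|^2p_n\ln\frac{p_n}{p_m}\ge-T\langle OO^\dagger\rangle , \tag{19}
$$

where $p_n$ are the Gibbs weights. We choose $O=\psi_y^\dagger\psi_xR_x$ with $R_x=U_x+a$. The number $a\ge1$ will be fixed at the end, and the constants below do not depend on it. Then

$$
O^\dagger[H,O]=R_x\psi_x^\dagger\,\psi_y[H,\psi_y^\dagger]\,\psi_xR_x+R_x\psi_x^\dagger\,\psi_y\psi_y^\dagger\big([H,\psi_x]R_x+\psi_x[H,U_x]\big). \tag{20}
$$

We integrate over $y$ and divide by $N_\phi+1$, which is the value of $\int\psi_y\psi_y^\dagger dy$ after one electron has been removed.

For the first term we use $[H,\psi_y^\dagger]=\frac12\int\{U_z,\psi_z^\dagger\}K(z,y)\,dz$ and Eq. (15):

$$
\int dy\,\psi_y[H,\psi_y^\dagger]=\int dz\,(\kappa_z/2-\delta n_z)U_z+O(A)=-2H+O(A).
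$$

The errors are in operator norm. The last step uses the fact that the potential generated by $\kappa$ is bounded, since it has Fourier components only at nonzero $\mathbf q\in L\mathbb Z^2$. Because $H\ge0$ for every particle number, this term contributes at most $c\|R_x\|_T^2$.

For the second term we use

$$
[H,\psi_x]=-\psi_xU_x-\int dz\,K(x,z)\,\psi_z(U_z-U_x)+O(1).
$$

Equation (15) also gives $\langle OO^\dagger\rangle\le c(\|R_x\|_T+1)^2$. Equation (19) now becomes

$$
{\rm Re}\langle R_x\psi_x^\dagger\psi_xU_xR_x\rangle\le c(\|R_x\|_T+1)\Big[\|R_x\|_T+1+\|[H,U_x]\|_T+\int dz\,|K|\,\|(U_z-U_x)R_x\|_T\Big]. \tag{21}
$$

The lower bound on $J$ implies $\int|K|^2J^{-1}dz\le c$. By Eq. (16) and the Schwarz inequality, the average of the right side of Eq. (21) is at most $c(u+a)(u+a+\mathcal G)$.

On the left side we substitute $\psi^\dagger\psi=\kappa/2+\delta n$. The antiunitary particle-hole transformation preserves the Gibbs state and reverses both $U$ and $\delta n$, so all terms of odd total degree drop out. What remains is

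$$
a\kappa_x\langle U_x^2\rangle+a^2\,{\rm Re}\langle\delta n_xU_x\rangle+{\rm Re}\langle U_x\delta n_xU_x^2\rangle .
$$

The second term has average $a^2\langle H\rangle/A\ge0$. The third equals ${\rm Re}\langle\delta n_xU_x^3\rangle-{\rm Re}\langle[U_x,[U_x,\delta n_x]]U_x\rangle$, and is bounded below by Eqs. (15) and (18). Collecting terms,

$$
\frac{a}{4\pi}u^2+\frac16\mathcal G^2\le c(u+a)(u+a+\mathcal G).
$$

Completing the square in $\mathcal G$ leaves $au^2\le c_1(u^2+a^2)$, where we may take $c_1\ge1$. The choice $a=2c_1$ gives

$$
u^2=\frac1A\sum_{\mathbf q}e^{-q^2/2}\big(V_+^2S_++V_-^2S_-\big)\le c . \tag{22}
$$

*The variance of the potential is bounded uniformly in the sample size and the layer separation.*

### C. Consequence for the stiffness

With $t=qd$ we have

$$
\frac{q^2V_E}{V_-^2}=\frac{2}{\pi d^3}\,\frac{t^3}{4\sinh^2(t/2)}\le\frac4{\pi d^3}.
$$

Equations (10) and (22) therefore give, for $L\ge d\ge4$ and $T\le1$,

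$$
\rho_s\le\rho_D\le\frac{u^2}{2\pi d^3}\le\frac{c}{d^3}. \tag{23}
$$

## V. SUM RULES AND RESPONSE FUNCTIONS

### A. Oscillator strengths

Let $\chi_\pm(\mathbf q)$ be the static isothermal susceptibility of $\rho^\pm_{\mathbf q}$ per unit area, and let $f_\pm=\langle[\rho^\pm_{-\mathbf q},[H,\rho^\pm_{\mathbf q}]]\rangle/A$. The quantities $\chi$, $f$ and $S$ are the integrals of $1$, $\omega^2$ and $(\omega/2)\coth(\omega/2T)$ against a single positive spectral measure. The last function is at most $T+|\omega|/2$, which gives the standard inequality [22]

$$
S_\pm\le T\chi_\pm+\tfrac12\sqrt{\chi_\pm f_\pm}. \tag{24}
$$

The double commutators follow from Eq. (2), as in Ref. [16]. Put $w=4\sin^2(\mathbf q\wedge\mathbf k/2)$ and $\delta^2v=v(\mathbf k+\mathbf q)+v(\mathbf k-\mathbf q)-2v(\mathbf k)$. Then

$$
f_+=\frac1A\sum_{\mathbf k}w\big[S\,\delta^2v_A-C\,\delta^2v_E\big],\qquad
f_-=\frac1A\sum_{\mathbf k}w\big[S\,\delta^2v_A+C\,\delta^2v_E+4v_EC\big]. \tag{25}
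$$

Here $S$ and $C$ are evaluated at $\mathbf k$. The points $\mathbf k=0,\pm\mathbf q$ do not contribute, since $w$ vanishes there.

By Eq. (8), the last term of $f_-$ is at most $8\rho_Dq^2$. To estimate the other terms for $q\le1$, we treat two ranges of $k$.

For $k\ge2q$ we use the fact that the second derivatives of $v_A$ and $v_E$ at wave number $p$ are bounded by $cp^{-3}e^{-p^2/4}$, uniformly in $d$. This gives $w|\delta^2v|\le cq^4e^{-k^2/16}/k$.

For $k<2q$ we use $w\le q^2k^2$ and $w\le q^2k|\mathbf k\pm\mathbf q|$. These give $w|\delta^2v|\le cq^3$.

In both ranges $w|\delta^2v|\le cq^4e^{-k^2/16}/\max(k,q)$. For $k\le1$ we have $1/\max(k,q)\le c(1+1/qd)\,v_-(k)$, and Eq. (5) applies. For $k>1$ we use Eq. (6). Since $C\le S$, we conclude that

$$
f_-(\mathbf q)\le8\rho_Dq^2+c\,q^3(q+1/d),\qquad q\le1 . \tag{26}
$$

The only term of order $q^2$ is proportional to $\rho_D$ itself. This lets us close the inequalities.

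### B. A self-consistent bound on the stiffness

Let $q_1=\min(1,6d^{-1}\ln d)$, and define

$$
\eta=\frac{30d^4}{\pi^2A}\sum_{0<q\le q_1}q\,e^{-qd}\chi_-(\mathbf q). \tag{27}
$$

This number compares the static response with that of two perfect conductors. For those, $\chi_-=1/V_-$, and $\eta\to1$ when $L\gg d\gg1$.

By Eq. (6), wave vectors $q>q_1$ contribute at most $ce^{-q_1d}\le cd^{-6}$ to $\rho_D$. For the others we insert Eqs. (24) and (26) in Eq. (10). We then apply the Schwarz inequality and $A^{-1}\sum_{\mathbf q\ne0}q^je^{-qd}\le cd^{-j-2}$. This yields

$$
\rho_D\le c\Big[\frac{\eta T}{d^4}+\Big(\frac{\eta}{d^4}\Big)^{1/2}\Big(\frac{\rho_D}{d^5}+\frac1{d^7}\Big)^{1/2}+\frac1{d^6}\Big].
$$

Solving for $\rho_D$ gives, for all $T$ and $L\ge d\ge4$,

$$
\rho_s\le\rho_D\le c\Big[\frac{\eta T}{d^4}+\frac{\eta^{1/2}}{d^{11/2}}+\frac{\eta}{d^9}+\frac1{d^6}\Big]. \tag{28}
$$

No assumption about the phase has entered Eq. (28).

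### C. Absence of charge order

In the total-density channel the susceptibility can be bounded outright, by the argument of Kubo and Kishi [23]. Write $H$ as a sum of intralayer terms, with interaction $v_A-v_E$, and the term $(2A)^{-1}\sum v_E\rho^+_{\mathbf q}\rho^+_{-\mathbf q}=\frac12\sum_j\Lambda_j^2$. The $\Lambda_j$ are the Hermitian components of $(2v_E/A)^{1/2}\rho^+_{\mathbf q}$, two for each pair $\pm\mathbf q$. Each acts on $W$ as a commutator.

Now shift $\Lambda_j\to\Lambda_j-s_j$ with real $s_j$, and decouple the squares by Gaussian fields in a Trotter product. The partition function becomes an average of $|{\rm Tr}\,G|^2$ times a phase, and the $s_j$ enter only through the phase. It is therefore largest at $s_j=0$. At second order this says $\chi_+\le1/v_E$.

Equations (6) and (25), with $w\le q^2|\mathbf k'|^2$ for $\mathbf k'=\mathbf k,\mathbf k\pm\mathbf q$, give $f_+\le cq^2$. Equation (24) then gives

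$$
S_+(\mathbf q)\le\frac T{v_E(q)}+\frac{c\,q}{\sqrt{v_E(q)}} . \tag{29}
$$

A Bragg peak would require $S_+\propto A$. The total density therefore cannot crystallize at any separation or temperature. Density waves that are exactly opposite in the two layers are not excluded.

## VI. KOSTERLITZ-THOULESS PHASE TRANSITION

A two-dimensional superfluid is stable against free vortices only if $\rho_s(T)\ge2T/\pi$ in the thermodynamic limit [12]. Equation (12) shows that this requires $T\le cd^{-2}$, so at large $d$ the condition $T\le1$ of Section IV is met. Equation (23) then gives

$$
T_{KT}\le c\,d^{-3}, \tag{30}
$$

which is Eq. (1) with $p=3$. This already excludes both $T_{KT}\propto d^{-2}$ and $T_{KT}\propto d^{-2}(\ln d)^{-6}$, the two forms proposed for the gap in Ref. [2].

To use Eq. (28), define the proper polarizability $\Pi$ by $1/\chi_-=v_-+1/\Pi$. At long wavelengths $1/\Pi$ is the inverse compressibility for transferring charge between the layers, with the geometric capacitance removed. It may be negative. Suppose only that

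$$
1/\Pi(\mathbf q)\ge-b\qquad(q\le q_1), \tag{31}
$$

with $b$ independent of $L$, $d$ and $T$. In this range $v_-$ is at least of order $d/\ln d$, so $\eta\le1+o(1)$ at large $d$. The term $\eta T/d^4$ in Eq. (28) is then negligible compared with $T$, and

$$
T_{KT}\le c\,d^{-11/2}. \tag{32}
$$

Condition (31) is a hypothesis. It says that the layers have no incipient density wave at wavelengths that diverge with $d$, and it holds in the composite-fermion theory. Equation (28) also shows how badly it would have to fail to matter. A transition temperature of order $d^{-3}$ requires $\eta$ of order $d^4$ or more, that is, a response $d^4$ times that of perfect conductors.

These bounds have a simple origin. In an ordinary BCS superconductor the stiffness is of the order of the Fermi energy, and the gap sets $T_{KT}$. In a Landau level, a phase gradient merely slides one layer past the other. Distant layers sense only those density variations in each other that have wavelengths of order $d$ or longer, so sliding costs little. The stiffness is then the smaller scale.

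If the pairing theory of Refs. [2,5] is right, there is a parametrically wide range $T_{KT}<T<\Delta$ with pairs but no counterflow superfluidity. The coincidence of pairing and superfluid temperatures seen in graphene for $d/\ell<0.8$ [7] cannot then persist to large separation.

## VII. COMPOSITE-FERMION THEORY

The exponent can be sharpened if the dynamics of the layers is specified. This section uses the random-phase approximation and is not rigorous.

A clean half-filled Landau level has longitudinal conductivity $\sigma(q)=q/8\pi$ in our units [24]. As in the theory of Coulomb drag [25], the response at $q\sim1/d$ is dominated by overdamped charge relaxation:

$$
\chi_\pm(q,i\omega)=\Big[V_\pm(q)+\frac{|\omega|}{2\sigma(q)q^2}\Big]^{-1}.
$$

The omitted inverse compressibility is small compared with $V_\pm\sim d$. The relevant frequencies are of order $d^{-2}$, far above $T_{KT}$, so we may set $T=0$. The frequency integral converges and gives

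$$
C(q)=\frac14\int\frac{d\omega}{2\pi}(\chi_--\chi_+)=\frac{q^3}{16\pi^2}\ln\coth\frac{qd}2 .
$$

Substituting in Eq. (10) and expanding the logarithm in powers of $e^{-qd}$, we find

$$
\rho_D\simeq\frac{15}{128\pi^2d^6}\sum_{j\ge1}\frac1{j^6(2j-1)}\approx\frac{0.0119}{d^6},\qquad
k_BT_{KT}\lesssim0.019\,\frac{e^2}{\epsilon\ell}\Big(\frac\ell d\Big)^6. \tag{33}
$$

We have used the response of unpaired layers. Pairing is expected to alter it only at frequencies below about $\Delta$. If $\Delta\ll d^{-2}$ this should leave the coefficient unchanged. If $\Delta$ is of order $d^{-2}$ it should change the coefficient but not the power.

## VIII. SUMMARY

We have bounded the stiffness of the $\nu=1$ Coulomb double layer in its exact thermal state. It falls at least as fast as $d^{-3}$ in any phase, and at least as fast as $d^{-11/2}$ under the compressibility condition (31). Composite-fermion theory gives $d^{-6}$. The KT temperature obeys the same bounds and cannot follow the $d^{-2}$ pairing scale. Reflection positivity further excludes, at every separation, ground-state level crossings at fixed layer populations, crystallization of the total density, and spiral order without uniform coherence.

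All our bounds on $T_{KT}$ are upper bounds. We have not proved that coherence occurs at any $d>0$, nor decided whether the critical separation of Ref. [1] is finite. The constants in Eqs. (30) and (32) have not been evaluated, so those results constrain the large-$d$ behavior and give no numbers for present samples.

## APPENDIX: COMMUTATOR ESTIMATES

Write $n(f)=\int f_z\,\delta n_z\,dz$, and let $\bar f$ be multiplication by $f$ projected on the lowest Landau level. Then $U_x=n(V_x)$, where $V_x=V(x,\cdot)$. We use the fact that the many-body form of a one-body fermion operator has norm at most its trace norm.

The operator $\bar V_x$ and its gradient with respect to $\mathbf r$ have norms at most $A^{-1}\sum_{\mathbf q}(1+q)|V(q)|e^{-q^2/4}\le c$. This gives the first two bounds of Eq. (15).

The reproducing property of $K$ gives the identity

$$
[n(g),n(f)]=\int dz\,dy\,dz'\,K(z,y)K(y,z')\big[(f_z-f_y)(g_{z'}-g_y)-(g_z-g_y)(f_{z'}-f_y)\big]\psi_z^\dagger\psi_{z'} . \tag{A1}
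$$

Indeed, the first product in the bracket yields the one-body operator $\overline{fg}-\bar f\bar g$, and the second yields $\overline{fg}-\bar g\bar f$. The Gaussian decay of $K$ and the Schwarz inequality then give

$$
\|[n(g),n(f)]\|\le c\,\|\nabla f\|_2\|\nabla g\|_2 . \tag{A2}
$$

Split $V=V'+V''$, with $V'(q)=e^{-q}V(q)$. The first and second derivatives of $V'$ have bounded $L^2$ norms. The kernel of $V''$ is the periodization of $(r^2+z^2)^{-1/2}-(r^2+(z+1)^2)^{-1/2}$, with $z=0$ or $d$, less its mean. Its $L^1$ norm on each layer is at most $4\pi$. The projected delta function and its gradient have bounded trace norms, so the same is true of $\bar V''_x$ and its gradient.

Equation (A2) bounds the commutator of two $V'$ terms. The inequality $\|[X,Y]\|_1\le2\|X\|_1\|Y\|$ bounds every term containing $V''$. Hence $[U_x,U_y]$ and $[U_x,\nabla U_y]$ are bounded. Since $[U_x,U_x]=0$, the last bound of Eq. (15) follows.

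The function $U_{x+\mathbf s}-U_x$ is obtained from the bounded operators $\delta n_x$ by the Fourier multiplier $V(q)(e^{i\mathbf q\cdot\mathbf s}-1)$. As a matrix in the layer index, this multiplier has norm at most $4\pi s$. Plancherel's theorem, for functions with values in the Hilbert space with norm $\|\cdot\|_T$, gives the first bound of Eq. (16).

Finally, $[H,n(f)]=\frac12\int\{U_z,[\delta n_z,n(f)]\}\,dz$. Since Eq. (A1) is linear in $g$, we may replace $g$ by $U$ with symmetrized ordering. This gives

$$
[H,n(f)]=\int d^2s\int dy\,(f_{y+\mathbf s}-f_y)\,j_{\mathbf s}(y).
$$

After the potentials are commuted to the right with Eq. (15), the operators $j_{\mathbf s}$ obey

$$
\|j_{\mathbf s}(y)\|_T\le c\,e^{-s^2/4}\int dz\,|K(y,z)|\,\big(\|U_z-U_y\|_T+1\big).
$$

The root mean square of this quantity over $y$ is at most $ce^{-s^2/4}$. We set $f=V_x$ and apply Plancherel's theorem again, with the same multiplier bound. The root mean square of $\|[H,U_x]\|_T$ is then at most $c\int s\,e^{-s^2/4}d^2s$, which completes the proof of Eq. (16).
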